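\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bt}{\mathbf t}
\newcommand{\bk}{\mathbf k}
\newcommand{\bz}{\mathbf z}
\newcommand{\bff}{\mathbf f}
\newcommand{\bde}{\boldsymbol\delta}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Multilinear maximal functions over degenerate surfaces]{The complete range of bounds for multilinear maximal functions over degenerate surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

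\begin{abstract}
We study the $m$-(sub)linear maximal function given by the hypersurface $|y^1|^{a_1}+\dots+|y^m|^{a_m}=1$ in $(\R^n)^m$. First, for all $n\ge1$, $m\ge2$, and $a_1,\dots,a_m>0$, we determine exactly when it is of strong type, of weak type, and of restricted weak type. This settles the borderline cases of the bilinear theorem of Lee and Shuin, gives the sharp range for every $m$, and answers a question of Dosidis and Ramos. Secondly, we consider arbitrary compact real analytic, or subanalytic, surfaces which are radial in each variable $y^j$. We show that the multiparameter maximal function is of strong type if and only if the surface measure satisfies a size condition on products of balls. No symmetry is needed when $n=1$.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

For $n\ge1$, let
\[
\fA f(x,r)=\int_{\mathbb S^{n-1}}f(x-r\theta)\,d\theta,\qquad \mathcal M_sf(x)=\sup_{r>0}\fA|f|(x,r),
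\]
where $d\theta$ is the normalized measure on the sphere. By the theorems of Stein \cite{Stein} and Bourgain \cite{B2}, $\mathcal M_s$ is bounded on $L^p(\R^n)$, $n\ge2$, precisely for $p>n/(n-1)$. At $p=n/(n-1)$ it maps $L^{p,1}$ to $L^{p,\infty}$ when $n\ge3$ \cite{B1}, but not when $n=2$ \cite{STW}. If the sphere is replaced by a hypersurface whose curvature vanishes somewhere, the sharp range is known for finite type curves \cite{Ios} and for large classes of surfaces in $\R^3$ (see \cite{IKM,BLMW}), but not in general.

This paper concerns the multilinear form of that problem. Given a compact surface $S\subset(\R^n)^m$ with surface measure $\mu$, we set
\[
\mathcal A^S_{\bt}(\bff)(x)=\int_S\prod_{j=1}^mf_j(x-t_jy^j)\,d\mu(y),\qquad
\fM^S(\bff)=\sup_{\bt\in(0,\infty)^m}|\mathcal A^S_\bt(\bff)|,
\]
where $\bff=(f_1,\dots,f_m)$. We write $\widetilde\fM^S$ for the smaller operator in which $t_1=\dots=t_m$. Let $1\le p_j\le\infty$ and $1/p=\sum_j1/p_j$. We say that $\fM^S$ is of \emph{strong type} if
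\begin{equation}\label{strong}
\|\fM^S(\bff)\|_{L^p(\R^n)}\lesssim\prod_{j=1}^m\|f_j\|_{L^{p_j}(\R^n)}.
\end{equation}
It is of \emph{weak type} if \eqref{strong} holds with $L^{p,\infty}$ on the left. It is of \emph{restricted weak type} if this last estimate holds with $L^{p_j,1}$ on the right. Both $L^{\infty,1}$ and $L^{\infty,\infty}$ stand for $L^\infty$.

\subsection*{Multilinear spherical maximal function}
The case $S=\mathbb S^{2n-1}$ was introduced in \cite{Geba}. For $n\ge2$, Jeong and Lee \cite{JL} found the sharp open range by slicing the sphere, and Dosidis \cite{Dos} extended their result to $m\ge3$. The case $n=1$ is due to Christ--Zhou \cite{CZ} and Dosidis--Ramos \cite{DR}. See \cite{Borges} for a survey.

Less is known on the boundary of the range. Let $m=2$ and $1/p=2-1/n$. Restricted weak type bounds were proved in \cite{JL} for $n\ge3$. Bhojak--Choudhary--Shrivastava--Shuin \cite{BCSS} proved them for $n=2$, leaving out the two ends of the critical segment, and they also treated certain boundary segments for $n=1$. Dosidis and Ramos \cite{DR} left open the question of weak type bounds on the critical faces when $n=1$ and $m\ge3$. Recently, Vergara \cite{Ver} showed for $n\ge2$ that the strong type bound fails whenever some $p_j$ equals $1$, which corrects several earlier statements.

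\subsection*{Maximal functions associated to degenerate hypersurfaces}
For $\ba=(a_1,\dots,a_m)\in(0,\infty)^m$, let
\[
S^\ba=\Big\{y\in(\R^n)^m:\sum_{j=1}^m|y^j|^{a_j}=1\Big\},
\]
and denote the associated operators by $\mathcal A^\ba_\bt$, $\fM^\ba$, and $\widetilde\fM^\ba$. For $m=2$, $n\ge2$, and $a_1,a_2\ge1$, Lee and Shuin \cite[Theorem 1.2]{LS} proved \eqref{strong} when $(1/p_1,1/p_2)$ lies in
\[
\mathcal P^\ba=\Big\{(x,y)\in[0,1)^2:\ x+y<2-\frac1n,\ \ x<1-\frac1n+\frac1{a_2},\ \ y<1-\frac1n+\frac1{a_1}\Big\}.
\]
They showed that \eqref{strong} fails outside the closure of $\mathcal P^\ba$, and they indicated weak or restricted weak type bounds on parts of the boundary. For $m\ge3$ their sufficient and necessary conditions do not match. An analogue of their bilinear theorem on the Heisenberg group, again up to endpoints, appears in \cite{BGR}.

Our first result decides every case. We put
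\[
\alpha_j=\frac n{a_j},\qquad \beta_j=n\Big(1-\frac1{p_j}\Big),\qquad
\kappa(J)=\sum_{j\in J}\beta_j+\sum_{j\notin J}\alpha_j .
\]

\begin{thm}\label{main}
Let $n\ge1$, $m\ge2$, $\ba\in(0,\infty)^m$, and $1\le p_1,\dots,p_m\le\infty$. Let $J$ range over the nonempty subsets of $\{1,\dots,m\}$.
\begin{itemize}
\item[$(i)$] $\fM^\ba$ is of strong type if and only if $p_j>1$ for every $j$ and $\kappa(J)>1$ for every $J$.
\item[$(ii)$] $\fM^\ba$ is of weak type if and only if $\kappa(J)\ge1$ for every $J$, and no $J$ with $\kappa(J)=1$ contains exactly one index $j$ such that $1<p_j<\infty$.
\item[$(iii)$] $\fM^\ba$ is of restricted weak type if and only if $\kappa(J)\ge1$ for every $J$, with one exception: it is not of restricted weak type if $n=2$ and $(p_1,\dots,p_m)$ is a permutation of $(2,1,\dots,1)$.
\end{itemize}
The same statements hold for $\widetilde\fM^\ba$.
\end{thm}

In the bilinear case this reads as follows (see Figure \ref{fig}).

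\begin{cor}\label{bilinear}
Let $m=2$, $n\ge2$, $\ba\in(0,\infty)^2$, and $(x,y)=(1/p_1,1/p_2)$. Then $\fM^\ba$ is of strong type exactly on $\mathcal P^\ba$. It is of weak type exactly on the set obtained from $\overline{\mathcal P^\ba}$ by removing
\begin{itemize}
\item the points $(1,1-\frac1n)$ and $(1-\frac1n,1)$,
\item the side $x=1-\frac1n+\frac1{a_2}$ if $a_2>n$, and the side $y=1-\frac1n+\frac1{a_1}$ if $a_1>n$.
\end{itemize}
It is of restricted weak type exactly on $\overline{\mathcal P^\ba}$ if $n\ge3$, and exactly on $\overline{\mathcal P^\ba}\setminus\{(1,\frac12),(\frac12,1)\}$ if $n=2$.
\end{cor}

\begin{figure}[t]
\begin{tikzpicture}[scale=3,font=\small]
\fill[lightgray] (0,0)--(0.8,0)--(0.8,0.7)--(0.5,1)--(0,1)--cycle;
\draw[->] (0,0)--(1.15,0) node[right]{$1/p_1$};
\draw[->] (0,0)--(0,1.15) node[left]{$1/p_2$};
\draw[very thick] (0,1)--(0.5,1)--(0.8,0.7);
\draw[very thick,dashed] (0.8,0.7)--(0.8,0);
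\filldraw[fill=white] (0.5,1) circle (0.018) (0.8,0.7) circle (0.018) (0.8,0) circle (0.018);
\end{tikzpicture}\qquad
\begin{tikzpicture}[scale=3,font=\small]
\fill[lightgray] (0,0)--(0.85,0)--(0.85,0.65)--(0.65,0.85)--(0,0.85)--cycle;
\draw[->] (0,0)--(1.15,0) node[right]{$1/p_1$};
\draw[->] (0,0)--(0,1.15) node[left]{$1/p_2$};
\draw[very thick] (0.65,0.85)--(0.85,0.65);
\draw[very thick,dashed] (0.85,0.65)--(0.85,0) (0,0.85)--(0.65,0.85);
\filldraw[fill=white] (0.65,0.85) circle (0.018) (0.85,0.65) circle (0.018) (0.85,0) circle (0.018) (0,0.85) circle (0.018);
\end{tikzpicture}
\caption{The set $\mathcal P^\ba$ for $a_1\le n<a_2$ (left), and for $a_1,a_2>n$ with $1/a_1+1/a_2>1/n$ (right). On the thick solid sides $\fM^\ba$ is of weak type but not of strong type. The weak type bound fails on the dashed sides and at the circled points.}\label{fig}
\end{figure}

\begin{rem}[The sphere]
For the bilinear spherical maximal function with $n\ge2$, Corollary \ref{bilinear} upgrades the restricted weak type bounds of \cite{JL,BCSS} to weak type on the open critical segment. It also gives a negative answer at the two points left out in \cite{BCSS}. Now let $n=1$ and $S=\mathbb S^{m-1}$. The restricted weak type bound holds on the whole closed range. There the weak type bound fails if and only if, for some $i\ne j$, we have $p_j=2$ and $p_k=1$ for all $k\notin\{i,j\}$. This answers the question in \cite{DR}. Part $(i)$ also shows that the faces $p_j=1$ must be removed from the strong type range stated there.
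\end{rem}

\begin{rem}
The conditions with $1<\#J<m$ do not appear in \cite{LS}. For $m=3$ and $a_1,a_2\le n<a_3$, the set $J=\{1,2\}$ gives the necessary condition $1/p_1+1/p_2\le2-1/n+1/a_3$. Some exponents admitted in Theorem 4.1 of the arXiv version of \cite{LS} violate it, so that statement needs a correction.
\end{rem}

\subsection*{Maximal functions associated to general surfaces}
The strong type problem can be solved far beyond the model surfaces. We call a set or a function \emph{definable} if it is definable in the o-minimal structure $\R_{\mathrm{an}}^{\R}$ (see \cite{DM}). Examples are compact real analytic submanifolds, compact subanalytic sets, and all the surfaces $S^\ba$. We call $S$ \emph{multiradial} if it is invariant under $O(n)\times\dots\times O(n)$. For $\bz\in(\R^n\setminus\{0\})^m$ and $\bde\in(0,1/2]^m$, let
\[
\mathbf B(\bz,\bde)=\{y:\ |y^j-z^j|<\delta_j|z^j|,\ j=1,\dots,m\}.
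\]

\begin{thm}\label{general}
Let $n,m\ge1$, let $S\subset(\R^n)^m$ be a nonempty compact definable set of dimension $d$, and let $\mu$ be the $d$-dimensional Hausdorff measure on $S$. Suppose that $\mu(\{y^j=0\})=0$ for each $j$. If $n\ge2$, suppose also that $S$ is multiradial. Let $1\le p_j\le\infty$. Then \eqref{strong} holds if and only if there is an $\epsilon>0$ such that
\begin{equation}\label{ball}
\mu(\mathbf B(\bz,\bde))\lesssim\prod_{j=1}^m\delta_j^{(1+\epsilon)n/p_j}\qquad\text{for all }\bz,\bde.
\end{equation}
\end{thm}

Here $S$ may be singular and of any codimension, and no curvature is assumed. For $n=1$ and $m=2$ the theorem covers analytic arcs; smooth curves of finite type were treated in \cite[Theorems 1.4 and 1.5]{LS}. For $n\ge2$ the symmetry cannot simply be dropped. Indeed, when $m=1$, a piece of a hyperplane missing the origin satisfies \eqref{ball} for $p>n/(n-1)$, while its maximal function is unbounded for every finite $p$. We do not determine the weak type endpoints in the generality of Theorem \ref{general}.

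Both proofs start from the slicing argument of \cite{JL}. We then average $\fA f(x,r)$ over arbitrary sets of radii of a given measure. The resulting operators are relatives of the $L^r$ averages used in \cite{BCSS}. The weak type bounds come from an $\ell^q$ estimate for these operators and a refinement of Young's inequality. Theorem \ref{general} uses in addition a rearrangement inequality for definable measures (Proposition \ref{rearr}). A testing theorem of a different kind for multilinear Radon-like transforms is due to Gressman \cite{Gre}.

\subsection*{Notations}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the fixed data, such as the surface and the exponents, and $A\sim B$ if $A\lesssim B\lesssim A$. The Hardy--Littlewood maximal operator is denoted by $M$, and $I_k=(2^{-k-1},2^{-k}]$ for $k\ge0$. Unless stated otherwise, functions are nonnegative and Borel, and $f\le\|f\|_\infty$ everywhere. The level sets of our maximal functions are then projections of Borel sets, hence Lebesgue measurable.

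\subsection*{Organization of the paper}
Theorem \ref{main} is proved in Section \ref{sec:model}, with the counterexamples in Section \ref{sec:sharp}. Section \ref{sec:general} contains the proof of Theorem \ref{general}.

\section{Proof of Theorem \ref{main}}\label{sec:model}

We prove the positive results for $\fM^\ba$ and the negative ones for $\widetilde\fM^\ba$.

\subsection{Averages over sets of radii}
For an integer $l\ge0$, define the sublinear operator
\[
N_lf(x)=\sup_{t>0}\ \sup_{V\subset[1,2],\ |V|\le2^{-l}}\ 2^l\int_V\fA|f|(x,tv)\,dv .
\]
We have $N_lf\le N_{l+1}f\le\|f\|_\infty$ and $N_lf\lesssim2^lMf$.

\begin{lemma}\label{Nl}
Let $1<p\le\infty$, $0<\gamma<1$, and $\gamma\le n/p'$. Then $\|N_lf\|_p\lesssim2^{l(1-\gamma)}\|f\|_p$.
\end{lemma}

\begin{proof}
By interpolation with the $L^\infty$ bound we may assume $\gamma=n/p'$. If $n=1$, the estimate follows by interpolating the $L^\infty$ bound with the weak $(1,1)$ bound $C2^l$.

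Let $n\ge2$, so that $1<p<2$. Each average in the definition of $N_l$ is a convolution with a bounded compactly supported kernel. By Fatou's lemma we may therefore take $f$ to be a nonnegative Schwartz function. Let $\widehat\phi\in C_c^\infty(B(0,2))$ equal $1$ on $B(0,1)$ and put $\phi_k=2^{kn}\phi(2^k\cdot)$. With $\sigma$ the normalized spherical measure, let $\sigma_0=\sigma*\phi_0$ and $\sigma_k=\sigma*(\phi_k-\phi_{k-1})$ for $k\ge1$. Set $A_kf(x,r)=\int f(x-ry)\sigma_k(y)\,dy$, and define $Q_kf$ as $N_lf$ with $|A_kf|$ in place of $\fA|f|$. Then $N_lf\le\sum_kQ_kf$ and $Q_0f\lesssim Mf$.

Let $k\ge1$. The standard bound $|\sigma_k(y)|\lesssim2^k(1+2^k||y|-1|)^{-n-2}$ gives
\[
\sup_r|A_kf(x,r)|\lesssim2^kMf(x),\qquad \sup_t\int_1^2|A_kf(x,tv)|\,dv\lesssim Mf(x).
\]
So $Q_k$ has weak $(1,1)$ norm $O(2^{\min(k,l)})$. Next, let $g$ and $\tilde g$ be the $L^2(dr/r)$ norms of $A_kf(x,r)$ and $r\partial_rA_kf(x,r)$. The function $\widehat{\sigma_k}$ is supported in $|\xi|\sim2^k$, and $|\widehat{\sigma_k}|+|\nabla\widehat{\sigma_k}|\lesssim2^{-k(n-1)/2}$. By Plancherel's theorem,
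\[
\|g\|_2+2^{-k}\|\tilde g\|_2\lesssim2^{-k(n-1)/2}\|f\|_2.
\]
The Cauchy--Schwarz inequality gives $Q_kf\lesssim2^{l/2}g$, and also $Q_kf\le\sup_r|A_kf|\le(2g\tilde g)^{1/2}$. Thus $Q_k$ has $L^2$ norm $O(2^{\min(k,l)/2-k(n-1)/2})$. By the Marcinkiewicz theorem,
\[
\|Q_kf\|_p\lesssim2^{\min(k,l)/p-k(n-1)/p'}\|f\|_p.
\]
This factor equals $2^{k(1-\gamma)}$ for $k\le l$ and decays geometrically for $k>l$. Summing in $k$ finishes the proof.
\end{proof}

For $0<\gamma<1$ and $q\ge1$, we set
\[
D_l^\gamma f=2^{-l(1-\gamma)}N_lf,\qquad \cD^\gamma_qf=\Big(\sum_{l\ge0}(D^\gamma_lf)^q\Big)^{1/q}.
\]

\begin{prop}\label{Dq}
Let $1<p\le\infty$ and $0<\gamma<1$.
\begin{itemize}
\item[$(a)$] If $\gamma<n/p'$, then $\cD_1^\gamma$ is bounded on $L^p$.
\item[$(b)$] If $\gamma=n/p'$, then $\cD^\gamma_1$ maps $L^{p,1}$ to $L^{p,\infty}$, and $\cD_q^\gamma$ maps $L^p$ to $L^{p,\infty}$ for every $q>p$.
\end{itemize}
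\end{prop}

\begin{proof}
For $(a)$, apply Lemma \ref{Nl} with a slightly larger $\gamma$ and sum in $l$.

For $(b)$, note that $p<\infty$. Fix $q>p$, choose $1<p_-<p<p_+\le q$ with $n/p_+'<1$, and put $\lambda_l=2^{ln/p}$. Lemma \ref{Nl} gives
\begin{equation}\label{pm}
\|D^\gamma_lf\|_s^s\lesssim\lambda_l^{p-s}\|f\|_s^s,\qquad s=p_\pm.
\end{equation}
The first assertion follows by Bourgain's summation trick \cite{B1}. Given $\lambda>0$ and a set $E$, we estimate $\sum_{\lambda_l\le1/\lambda}D_l^\gamma\chi_E$ in $L^{p_-}$ and the remaining sum in $L^{p_+}$. This gives $|\{\cD_1^\gamma\chi_E>\lambda\}|\lesssim\lambda^{-p}|E|$. Since $L^{p,\infty}$ is normable, the bound extends to $L^{p,1}$.

For the second assertion, write $f=f\chi_{\{f>\lambda_l\}}+f\chi_{\{f\le\lambda_l\}}$. Since $p_\pm\le q$,
\[
\min(D^\gamma_lf,1)^q\lesssim\big(D^\gamma_l(f\chi_{\{f>\lambda_l\}})\big)^{p_-}+\big(D^\gamma_l(f\chi_{\{f\le\lambda_l\}})\big)^{p_+}.
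\]
If $\cD_q^\gamma f(x)>1$, the sum in $l$ of the left hand side is at least $1$ at $x$. Hence, by \eqref{pm},
\[
|\{\cD^\gamma_qf>1\}|\lesssim\int\Big(f^{p_-}\sum_{\lambda_l<f}\lambda_l^{p-p_-}+f^{p_+}\sum_{\lambda_l\ge f}\lambda_l^{p-p_+}\Big)dx\lesssim\|f\|_p^p .
\]
The other level sets are handled by homogeneity.
\end{proof}

The operators $N_l$ enter through the following decomposition.

\begin{lemma}\label{decomp}
Let $a,t>0$, $x\in\R^n$, and $F(u)=\fA f(x,tu^{1/a})$. For each $k\ge0$ there are disjoint Borel sets $V_{k,l}\subset I_k$, $l\ge0$, which cover $I_k$ up to a null set and satisfy
\[
|V_{k,l}|\le2^{-k-l},\qquad F\le C_aN_lf(x)\ \text{ on }V_{k,l}.
\]
\end{lemma}

\begin{proof}
Let $V\subset I_k$ with $|V|\le2^{-k-l}$. The substitution $u=2^{-k}v^a$ turns $V$ into a subset of $(2^{-1/a},1]$ of measure $O(2^{-l})$. Cutting this subset into boundedly many pieces, we get $\int_VF\le C2^{-k-l}N_lf(x)$. Therefore $W_l=\{u\in I_k:F(u)>2CN_lf(x)\}$ has measure at most $2^{-k-l-1}$. These sets decrease with $l$. We take $V_{k,l}=W_{l-1}\setminus W_l$, where $W_{-1}=I_k$.
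\end{proof}

\subsection{Slicing and a pointwise estimate}
Let $\Phi(y)=\sum_j|y^j|^{a_j}-1$. Then $d\mu=|\nabla\Phi|\,\delta(\Phi)\,dy$ off the $\mu$-null set where some $y^j$ vanishes. On $S^\ba$ we have
\[
1\lesssim|\nabla\Phi(y)|\lesssim\prod_{j:\,a_j<1}|y^j|^{a_j-1}.
\]
We use polar coordinates in each $y^j$ and put $u_j=|y^j|^{a_j}$. Define
\[
T^\alpha_\bt(\bff)(x)=\int_\Delta\prod_{j=1}^mG_j(u_j)\,du,\qquad G_j(u)=u^{\alpha_j-1}\fA f_j(x,t_ju^{1/a_j})\chi_{(0,1]}(u),
\]
where $\Delta=\{u\in(0,1)^m:\sum_ju_j=1\}$ and $du=du_1\cdots du_{m-1}$. Thus $T^\alpha_\bt(\bff)(x)=G_1*\dots*G_m(1)$, and
\begin{equation}\label{slice}
T^\alpha_\bt(\bff)\lesssim\mathcal A^\ba_\bt(\bff)\lesssim T_\bt^{\tilde\alpha}(\bff).
\end{equation}
Here $\tilde\alpha_j=\alpha_j$ if $a_j\ge1$, and $\tilde\alpha_j=1+(n-1)/a_j$ if $a_j<1$.

The hypotheses in $(i)$--$(iii)$ remain true when $\alpha$ is replaced by $\tilde\alpha$. Indeed, $\kappa(J)$ changes only if $J$ omits an index with $a_j<1$. The new value is then at least $1+\sum_{j\in J}\beta_j$, which exceeds $1$ unless $p_j=1$ for all $j\in J$. So, for the positive results, it is enough to bound
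\[
\cT(\bff)=\sup_\bt T^\alpha_\bt(\bff),
\]
where from now until Section \ref{sec:sharp} the $\alpha_j$ are arbitrary positive numbers.

For a function $g$ supported in $(0,1]$, let $\|g\|_{s,q}=(\sum_k\|g\chi_{I_k}\|_s^q)^{1/q}$. The next lemma improves on Young's inequality when $m\ge3$. It rests on Kellogg's form of the Hausdorff--Young inequality \cite{Kel}, whose short proof we include.

\begin{lemma}\label{young}
Let $m\ge2$ and $\gamma_j\in(0,1)$ with $\sum_j\gamma_j=1$. There are $\epsilon>0$ and $q_j\in[1,\infty)$ such that
\[
\|g_1*\dots*g_m\|_\infty\lesssim\prod_{j=1}^m\|g_j\|_{1/(1-\theta_j),\,q_j}
\]
whenever $\sum_j\theta_j=1$ and $|\theta_j-\gamma_j|\le\epsilon$. If $m\ge3$, one can take $q_j>1/(1-\gamma_j)$.
\end{lemma}

\begin{proof}
Let $\tau=\min_j\gamma_j$ and $\epsilon=\tau/12$. For $m=2$ we take $q_j=1$ and use H\"older's inequality. Let $m\ge3$. By the Littlewood--Paley inequality for dyadic intervals and the inequalities of Minkowski and Hausdorff--Young,
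\[
\|\widehat g\|_m\lesssim\Big(\sum_k\|\widehat{g\chi_{I_k}}\|_m^2\Big)^{1/2}\le\|g\|_{m',2}.
\]
Hence $\|g_1*\dots*g_m\|_\infty\lesssim\prod_j\|g_j\|_{m',2}$.

Write $\theta_j=\tau/m+(1-\tau)\eta_j$. Then $\eta_j>0$ and $\sum_j\eta_j=1$, so Young's inequality bounds the same quantity by $\prod_j\|g_j\|_{s_j,s_j}$ with $1/s_j=1-\eta_j$. Complex interpolation gives the bound $C\prod_j\|g_j\|_{1/(1-\theta_j),\tilde q_j}$, where
\[
\frac1{\tilde q_j}=1-\theta_j-\tau\Big(\frac12-\frac1m\Big)\le1-\gamma_j-\frac\tau{12}.
\]
It remains to define $1/q_j=1-\gamma_j-\tau/12$.
\end{proof}

Let $\cT^i$ be defined as $\cT$, with the integration restricted to $u_i\ge1/m$. Clearly $\cT\le\sum_i\cT^i$.

\begin{prop}\label{pointwise}
Let $\gamma_j$ and $q_j$ be as in Lemma \ref{young}, and suppose $\gamma_j\le\alpha_j$ for all $j\ne i$. Then
\begin{equation}\label{pw1}
\cT^i(\bff)\lesssim\prod_{j=1}^m\cD_1^{\gamma_j}f_j .
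\end{equation}
If in addition $\gamma_h<\alpha_h$ for some $h\ne i$, then for $1<r<\infty$,
\begin{equation}\label{pw2}
\cT^i(\bff)\lesssim\cD_r^{\gamma_i}f_i\ \cD_{r'}^{\gamma_h}f_h\prod_{j\ne i,h}\cD_{q_j}^{\gamma_j}f_j .
\end{equation}
\end{prop}

\begin{proof}
Since $u_i\sim1$, we may replace $\alpha_i$ by $1$ and then drop the restriction on $u_i$. In particular, $\gamma_i<\alpha_i$. Fix $x$ and $\bt$, and put $d_{j,l}=D^{\gamma_j}_lf_j(x)$. Let $V^j_{k,l}$ be the sets given by Lemma \ref{decomp} for $f_j$. Almost everywhere we have $G_j\lesssim\sum_{\nu\ge0}g_{j,\nu}$, where
\[
g_{j,\nu}=2^{\nu(1-\gamma_j)}\sum_{k+l=\nu}2^{-k(\alpha_j-\gamma_j)}d_{j,l}\,\chi_{V^j_{k,l}} .
\]
Each set in this sum has measure at most $2^{-\nu}$, and there is one for each $I_k$. Therefore
\[
\|g_{j,\nu}\|_{1/(1-\theta),q_j}\le2^{\nu(\theta-\gamma_j)}c_{j,\nu},\qquad
c_{j,\nu}=\Big(\sum_{k=0}^\nu\big(2^{-k(\alpha_j-\gamma_j)}d_{j,\nu-k}\big)^{q_j}\Big)^{1/q_j}.
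\]

Given $\nu_1,\dots,\nu_m$, we choose two distinct indices at which $\nu_j$ is smallest and largest. We take $\theta_j=\gamma_j+\epsilon$ at the first, $\theta_j=\gamma_j-\epsilon$ at the second, and $\theta_j=\gamma_j$ otherwise. This choice is borrowed from multilinear real interpolation (cf.\ \cite{Jan}). Lemma \ref{young} yields
\begin{equation}\label{diag}
G_1*\dots*G_m(1)\lesssim\sum_{\nu_1,\dots,\nu_m}2^{-\epsilon(\max_j\nu_j-\min_j\nu_j)}\prod_{j=1}^mc_{j,\nu_j}.
\end{equation}
The right hand side is bounded by a constant times each of
\[
\|c_i\|_{\ell^1}\prod_{j\ne i}\|c_j\|_{\ell^\infty},\qquad \|c_i\|_{\ell^r}\|c_h\|_{\ell^{r'}}\prod_{j\ne i,h}\|c_j\|_{\ell^\infty}.
\]
For every $j$ we have $\|c_j\|_{\ell^\infty}\le\cD^{\gamma_j}_{q_j}f_j(x)\le\cD_1^{\gamma_j}f_j(x)$. If $\gamma_j<\alpha_j$, then $c_j$ is dominated by the convolution of $d_j$ with a summable sequence, so $\|c_j\|_{\ell^s}\lesssim\cD_s^{\gamma_j}f_j(x)$ for all $s\ge1$. Both estimates follow.
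\end{proof}

\subsection{Proof of the sufficiency part}
We freely use H\"older's inequality for weak $L^p$ spaces. Suppose first that $p_j>1$ for all $j$. Fix $i$ and let $J_i=\{i\}\cup\{j:\beta_j<\alpha_j\}$. We set
\[
\gamma_i=\frac{\beta_i}{\kappa(J_i)},\qquad \gamma_j=\frac{\min(\alpha_j,\beta_j)}{\kappa(J_i)},\quad j\ne i.
\]
These numbers are positive and add up to $1$. As $\kappa(J_i)\ge1$, Proposition \ref{pointwise} applies.

\subsection*{Case $(\mathrm A)$: all $p_j>1$ and $\kappa(J_i)>1$}
Here $\gamma_j<\beta_j$ for all $j$. By \eqref{pw1} and Proposition \ref{Dq}$(a)$, $\cT^i$ is of strong type. This proves the sufficiency in $(i)$.

\subsection*{Case $(\mathrm B)$: all $p_j>1$ and $\kappa(J_i)=1$}
Now $\gamma_j\le\beta_j$ for all $j$, so \eqref{pw1} and Proposition \ref{Dq} show that $\cT^i$ is of restricted weak type.

Assume the hypothesis of $(ii)$. For $j\in J_i$ we have $\beta_j=\gamma_j<1$, and so $1<p_j<\infty$. Hence $J_i$ contains an index $h\ne i$, and $\gamma_h=\beta_h<\alpha_h$. Moreover,
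\[
\frac1{p_i}+\frac1{p_h}=2-\frac{\gamma_i+\gamma_h}n\ge1,
\]
with equality only when $n=1$ and $m=2$. If the inequality is strict, we choose $r$ with $r>p_i$ and $r'>p_h$. For $j\ne i,h$, either $\gamma_j<\beta_j$, or $\gamma_j=\beta_j$ and $q_j>1/(1-\beta_j)\ge p_j$. By Proposition \ref{Dq}, each factor in \eqref{pw2} maps $L^{p_j}$ to $L^{p_j,\infty}$. Thus $\cT^i$ is of weak type.

It remains to consider $n=1$, $m=2$, and $p_h=p_i'$. We again replace $\alpha_i$ by $1$, so that $\alpha_j>\beta_j$ for both indices. Since $n=1$,
\[
\|G_j\|_{p_j}^{p_j}\lesssim\sum_k2^{-kp_j(\alpha_j-\beta_j)}M(f_j^{p_j})(x)\lesssim M(f_j^{p_j})(x).
\]
H\"older's inequality gives $\cT^i(\bff)\lesssim\prod_jM(f_j^{p_j})^{1/p_j}$, which is of weak type.

\subsection*{Case $(\mathrm C)$: $p_j=1$ for some $j$}
Let $Z=\{j:p_j=1\}$. Then $\sum_{j\notin Z}\alpha_j=\kappa(Z)\ge1$; in particular, the complement of $Z$ is not empty. Let $H$ be the convolution of the functions $G_j$, $j\notin Z$. Let $\cT'$ be the operator $\cT$ formed with the indices $j\notin Z$ only. If there is just one such index, $\cT'$ means $\mathcal M_s$. The change of variables $u_j\to uu_j$ replaces $t_j$ by $t_ju^{1/a_j}$, and it shows that
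\[
H(u)\le u^{\kappa(Z)-1}\,\cT'\big((f_j)_{j\notin Z}\big)(x)\le\cT'\big((f_j)_{j\notin Z}\big)(x),\qquad 0<u\le1.
\]
Also, $\|G_j\|_1\lesssim\sum_k2^{-k\alpha_j}Mf_j(x)\lesssim Mf_j(x)$. Consequently,
\[
\cT(\bff)\lesssim\cT'\big((f_j)_{j\notin Z}\big)\prod_{j\in Z}Mf_j .
\]
Since $M$ is of weak type $(1,1)$, it suffices to bound $\cT'$.

The quantity $\kappa(J)$ for $\cT'$ equals $\kappa(J\cup Z)$ for $\cT$, so $\cT'$ inherits the conditions on $\kappa$ in $(ii)$ and $(iii)$. If at least two indices lie outside $Z$, Cases $(\mathrm A)$ and $(\mathrm B)$ apply. If only one index $h$ does, then $\beta_h=\kappa(\{1,\dots,m\})\ge1$. When $\beta_h>1$ or $p_h=\infty$, $\mathcal M_s$ is bounded on $L^{p_h}$. Otherwise $n\ge2$ and $p_h=n/(n-1)$. This is excluded in $(ii)$. In $(iii)$ it is allowed only for $n\ge3$, and then $\mathcal M_s$ maps $L^{p_h,1}$ to $L^{p_h,\infty}$ by \cite{B1}. The sufficiency part is proved.

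\subsection{Sharpness}\label{sec:sharp}
We return to $\alpha_j=n/a_j$ and use the lower bound in \eqref{slice} with $\bt=(t,\dots,t)$. We shall use repeatedly that
\begin{equation}\label{cap}
\fA\chi_{B(0,\delta)}(x,r)\gtrsim(\delta/|x|)^{n-1}\qquad\text{if }\ \delta\le|x|/2,\ \ |r-|x||\le\delta/2.
\end{equation}

\begin{lemma}\label{lower}
Let $J\neq\emptyset$, define $\rho>0$ by $\sum_{j\in J}\rho^{a_j}=1$, and let $t=|x|/\rho$. Suppose $f_j\ge\chi_{B(0,\delta_j)}$ for $j\in J$, where $\delta:=\max_{j\in J}\delta_j\le|x|/2$. Suppose also that $f_j\ge\chi_{B(x,|x|/2)}$ for $j\notin J$. Then
\[
\mathcal A^\ba_\bt(\bff)(x)\gtrsim\Big(\frac\delta{|x|}\Big)^{\sum_{j\notin J}\alpha_j-1}\prod_{j\in J}\Big(\frac{\delta_j}{|x|}\Big)^n .
\]
\end{lemma}

\begin{proof}
By scaling we may assume $|x|=1$. Choose $i\in J$ with $\delta_i=\delta$. For a small $c>0$, restrict the integral over $\Delta$ to
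\[
|u_j-\rho^{a_j}|\le c\delta_j\quad(j\in J\setminus\{i\}),\qquad 0<u_j<c\delta\quad(j\notin J).
\]
Then $|u_i-\rho^{a_i}|\le mc\delta$. So $|tu_j^{1/a_j}-1|\le\delta_j/2$ for all $j\in J$, and $tu_j^{1/a_j}<1/2$ for $j\notin J$. By \eqref{cap}, the integral is at least a constant times
$\prod_{j\in J}\delta_j^{n-1}\prod_{j\in J\setminus\{i\}}\delta_j\prod_{j\notin J}\delta^{\alpha_j}$.
\end{proof}

\subsubsection{The conditions $\kappa(J)\ge1$}
Take $f_j=\chi_{B(0,\delta)}$ for $j\in J$ and $f_j=\chi_{B(0,3)}$ for $j\notin J$. For $1\le|x|\le2$, Lemma \ref{lower} gives
\[
\widetilde\fM^\ba(\bff)(x)\gtrsim\delta^{\kappa(J)-1}\prod_{j\in J}\delta^{n/p_j}.
\]
Letting $\delta\to0$, we see that the restricted weak type bound requires $\kappa(J)\ge1$.

\subsubsection{Failure of the strong type bound}
The examples here accumulate over many shells, as do those in \cite{DR,Ver}. For large $R$, let
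\[
f_j=\chi_{B(0,1)}\quad(j\in J),\qquad f_j(x)=|x|^{-n/p_j}\chi_{\{1\le|x|\le2R\}}\quad(j\notin J).
\]
We claim that in the two situations below $\sum_{j\in J}1/p_j>0$ and
\begin{equation}\label{tail}
\widetilde\fM^\ba(\bff)(x)\gtrsim|x|^{-n/p},\qquad 2\le|x|\le R.
\end{equation}
The strong type bound would then give $(\log R)^{1/p}\lesssim(\log R)^{\sum_{j\notin J}1/p_j}$, which is false for large $R$.

First, suppose that all $p_j>1$ and $\kappa(J)=1$. Since $m\ge2$, we have $\beta_j<1$, and hence $p_j<\infty$, for $j\in J$. The bound \eqref{tail} follows from Lemma \ref{lower} with $\delta_j=1$.

Secondly, suppose that $p_i=1$, and let $J=\{i\}$. Take $t=(1-\eta)^{-1/a_i}|x|$, where $\eta\in(0,1/4)$ is so small that $t(2\eta)^{1/a_j}<|x|/2$ for all $j$. We restrict to $|u_i-(1-\eta)|\le c/|x|$. There $G_i(u_i)\gtrsim|x|^{1-n}$ by \eqref{cap}. As $1-u_i\sim\eta$, the integral in the remaining variables is at least a constant times $\prod_{j\ne i}|x|^{-n/p_j}$. This gives \eqref{tail} and completes the proof of $(i)$.

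\subsubsection{Failure of the weak type bound}
Suppose that $\kappa(J)=1$ and that $i$ is the only index in $J$ with $1<p_i<\infty$. Since $\beta_i>0$, no $j\in J$ has $p_j=\infty$. So $p_j=1$ for $j\in J\setminus\{i\}$. Let
\[
f_i=\sum_{k=1}^L2^{kn/p_i}\chi_{B(0,2^{-k})},\qquad f_j=2^{Ln}\chi_{B(0,2^{-L})}\quad(j\in J\setminus\{i\}),
\]
and let $f_j=\chi_{B(0,3)}$ for $j\notin J$. Then $\prod_j\|f_j\|_{p_j}\sim L^{1/p_i}$. The dilation $t$ in Lemma \ref{lower} does not depend on the radii $\delta_j$, so we may apply the lemma to each term of $f_i$ and add. For $1\le|x|\le2$ we obtain
\[
\widetilde\fM^\ba(\bff)(x)\gtrsim\sum_{k=1}^L2^{-k(\kappa(J)-1)}=L.
\]
Since $p_i>1$, the weak type bound fails. This completes the proof of $(ii)$.

\subsubsection{The exceptional points}
Let $n=2$, $p_1=2$, and $p_2=\dots=p_m=1$. We adapt the Besicovitch set example of Seeger--Tao--Wright \cite{STW}. Let $\mathcal K\subset\R^2$ be a compact null set containing a unit segment in every direction. Let $E$ be the $C\delta^2$-neighborhood of $\delta\mathcal K$, with $C$ a large constant. Then $|E|=o(\delta^2)$ as $\delta\to0$.

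Given $1\le|x|\le2$, choose a segment $\ell\subset\delta\mathcal K$ of length $\delta$ perpendicular to $x$. On $\ell$ the product $x\cdot y$ is constant and $|y|=O(\delta)$. So there is an $r=|x|+O(\delta)$ with $|x-y|=r+O(\delta^2)$ for all $y\in\ell$. Projecting $\ell$ radially from $x$, we see that $\fA\chi_E(x,r')\gtrsim\delta$ whenever $|r'-r|\le\delta^2$.

Take $f_1=\chi_E$ and $f_j=\chi_{B(0,\delta^2)}$ for $j\ge2$. Choose $t\sim1$ such that
\[
(r/t)^{a_1}+\sum_{j\ge2}(|x|/t)^{a_j}=1,
\]
and restrict to $|u_j-(|x|/t)^{a_j}|\le c\delta^2$ for $j\ge2$. Then $|tu_1^{1/a_1}-r|\le\delta^2$, and \eqref{cap} gives $\widetilde\fM^\ba(\bff)(x)\gtrsim\delta^{1+4(m-1)}$. On the other hand, $|E|^{1/2}\prod_{j\ge2}\|f_j\|_1=o(\delta^{1+4(m-1)})$. Thus the restricted weak type bound fails, and Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{general}}\label{sec:general}

\subsection{Definable sets and measures}
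We use the following facts; see \cite{vdD,DM}, and \cite{Mil} for the structure $\R_{\mathrm{an}}^\R$.
\begin{itemize}
\item Definability is preserved by first order constructions, such as projections, suprema, and derivatives. The functions $s\mapsto s^a$, $a\in\R$, are definable on $(0,\infty)$.
\item A definable set is a finite disjoint union of definable $C^1$ cells. The boundary of a definable subset of $\R^d$ has dimension less than $d$.
\item A definable function of one variable is piecewise $C^1$ and piecewise monotone, with finitely many pieces.
\item A definable map has a definable right inverse on its range (definable choice).
\item These statements hold uniformly in definable families, with a bounded number of cells or pieces. In particular, the length of a bounded definable subset of $\R$ depends definably on parameters.
\item If a bounded definable function $\psi$ on $(0,1/2]$ tends to $0$ at $0$, then $|\psi(s)|\lesssim s^c$ for some $c>0$.
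\end{itemize}

The measure of a definable set need not depend definably on parameters. The following substitute is enough for us.

\begin{lemma}\label{proxy}
Let $\{X_\tau\}$ be a definable family of subsets of $S$. There is a definable function $v\ge0$ such that $v(\tau)\lesssim\mu(X_\tau)\lesssim v(\tau)^\theta$ for each fixed $\theta\in(0,1)$.
\end{lemma}

\begin{proof}
Up to a null set, $S$ is a finite union of definable pieces, on each of which some coordinate projection to $\R^d$ is injective with Jacobian $\sim1$. So it suffices to treat Lebesgue measure and sets $X_\tau\subset[0,1]^d$. Put $K_d=\chi_{X_\tau}$ and
\[
K_{i-1}(x_1,\dots,x_{i-1})=\sup_{s>0}s\,|\{x_i\in[0,1]:K_i(x_1,\dots,x_i)>s\}|.
\]
These functions are definable, also in $\tau$, and they take values in $[0,1]$. For $0<\eta<1$,
\[
K_{i-1}\le\int_0^1K_i\,dx_i\le\int_0^1\min(1,K_{i-1}/s)\,ds\le C_\eta K_{i-1}^\eta .
\]
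By iteration and Jensen's inequality, $K_0\le|X_\tau|\lesssim K_0^{\eta^d}$. We take $v=K_0$.
\end{proof}

In the next two statements $d$ denotes an arbitrary dimension. All definable objects may vary in a definable family, and the constants depend only on the family. Cubes and boxes are closed and parallel to the axes. Let $\pi_j:\R^d\to\R^{d-1}$ delete the $j$-th coordinate. We call $Z\subset\R^d$ \emph{$j$-thin} if, for every unit cube $Q'\subset\R^{d-1}$, the set $Z\cap\pi_j^{-1}(Q')$ can be covered by $O(1)$ unit cubes. The following lemma is an elementary relative of Paw\l ucki's Lipschitz cell decomposition \cite{Paw}.

\begin{lemma}\label{thin}
Let $Y\subset\R^d$ be definable with $\dim Y<d$. Decompose $Y$ into $C^1$ cells, and let $T_x$ be the tangent space at $x$ to the cell containing $x$. Then $Y$ is a disjoint union of definable sets $Y^1,\dots,Y^d$ such that $Y^j$ is $j$-thin and
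\begin{equation}\label{slope}
|w_j|\le\sum_{i\ne j}|w_i|\qquad\text{for all }x\in Y^j,\ w\in T_x .
\end{equation}
\end{lemma}

\begin{proof}
For each $x$, the inequality in \eqref{slope} holds on $T_x$ if $j$ is the index of a largest coordinate of a nonzero normal vector. We put $x$ in $Y^j$ for the first $j$ for which it holds.

Fix $Q'$ and let $W=\{x_j:x\in Y^j,\ \pi_jx\in Q'\}$. By definable choice there is a map $\xi:W\to Y^j\cap\pi_j^{-1}(Q')$ with $\xi_j(s)=s$. Apart from $O(1)$ points, $W$ is a union of $O(1)$ open intervals, on each of which $\xi$ is $C^1$, stays in one cell, and has monotone coordinates. On such an interval \eqref{slope} gives $1\le\sum_{i\ne j}|\xi_i'(s)|$. Each $\xi_i$, $i\ne j$, varies by at most $1$ there, so the interval has length at most $d-1$. Hence $Y^j$ is $j$-thin.
\end{proof}

We can now show that, up to a small loss, a definable measure is largest on products of intervals.

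\begin{prop}\label{rearr}
Let $0<\theta<1$ and $0\le e\le d$. Let $Y\subset\R^d$ and $K:Y\to[0,1]$ be definable, with $\dim Y\le e$, and let $\lambda=K\cH^e|_Y$. If $E_j\subset\R$ are Borel sets with $|E_j|\le\ell_j$, where $0<\ell_j\le1$, then
\[
\lambda(E_1\times\dots\times E_d)\lesssim\big(\sup_R\lambda(R)\big)^\theta .
\]
Here $R$ ranges over the boxes with side lengths $\ell_1,\dots,\ell_d$, and the constant is independent of the $\ell_j$.
\end{prop}

\begin{proof}
The map $x\mapsto(\ell_1x_1,\dots,\ell_dx_d)$ has Jacobian at most $1$ on every subspace. Pulling $\lambda$ back by this map gives a measure of the same form, with the $\ell_j$ as additional parameters. So we may assume that all $\ell_j=1$. Write $E=E_1\times\dots\times E_d$ and $\eta=\sup_R\lambda(R)$. We argue by induction on $d$, the case $d=0$ being trivial.

Suppose that $Z$ is $j$-thin, and that the push-forward of $\lambda|_Z$ by $\pi_j$ is a bounded multiple of a measure on $\R^{d-1}$ of the form in the proposition. The induction hypothesis then gives
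\begin{equation}\label{step}
\lambda(Z\cap E)\le\lambda\Big(Z\cap\pi_j^{-1}\Big(\prod_{i\ne j}E_i\Big)\Big)\lesssim\Big(\sup_{Q'}\lambda(Z\cap\pi_j^{-1}(Q'))\Big)^\theta\lesssim\eta^\theta .
\end{equation}

First let $e<d$. We discard the cells of dimension less than $e$ and apply Lemma \ref{thin}. By \eqref{slope}, the Jacobian of $\pi_j$ on $T_x$ is $\sim1$ for $x\in Y^j$. Also by \eqref{slope}, no fiber of $\pi_j|_{Y^j}$ contains a segment, so each fiber has $O(1)$ points. By the area formula, the push-forward of $\lambda|_{Y^j}$ is $K'\cH^e|_{\pi_jY^j}$ with $K'$ definable and bounded. So \eqref{step} applies to each $Z=Y^j$.

Next let $e=d$ and $K\equiv1$. If $Y$ contains a unit cube, then $\eta=1\ge\lambda(E)$. Otherwise every point of $Y$ lies within distance $\sqrt d$ of $\partial Y$. Apply Lemma \ref{thin} to $\partial Y$, and let $Z^j$ be the set of points of $Y$ within distance $\sqrt d$ of $(\partial Y)^j$. The sets $Z^j$ cover $Y$, and $Z^j$ is $j$-thin. The push-forward of Lebesgue measure on $Z^j$ has the length of the fiber as its density. This density is definable and bounded, so \eqref{step} applies again.

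Finally, let $e=d$ and let $K$ be arbitrary. The set $\{K>s\}$ meets each unit cube in measure at most $\eta/s$. Regarding $s$ as one more parameter, we conclude that
\[
\lambda(E)=\int_0^1|\{K>s\}\cap E|\,ds\lesssim\int_0^1(\eta/s)^\theta\,ds\lesssim\eta^\theta. \qedhere
\]
\end{proof}

\subsection{Proof of the sufficiency part}
Assume \eqref{ball}. Some set $\mathbf B(\bz,(\frac12,\dots,\frac12))$ has positive measure. Covering its $i$-th factor by $O(\delta^{-n})$ balls $B(w,\delta|w|)$ and letting $\delta\to0$, we find that $(1+\epsilon)/p_i\le1$. Thus $p_i>1$ for every $i$.

If $n=1$, we replace $S$ by the union of its images under all changes of sign of the coordinates. This preserves \eqref{ball} and increases $\fM^S$. So we may assume that $S$ is multiradial in all cases. After a dilation we may also assume that $|y^j|\le1$ on $S$.

Let $\Gamma\subset(0,1]^m$ and $\omega$ be the images of $S\cap\{y^1,\dots,y^m\ne0\}$ and $\mu$ under $y\mapsto(|y^1|,\dots,|y^m|)$. In polar coordinates, $\omega$ is a constant multiple of $\prod_jr_j^{n-1}\,\cH^e|_\Gamma$ with $e=d-m(n-1)$, and
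\[
\mathcal A^S_\bt(\bff)(x)=\int\prod_{j=1}^m\fA f_j(x,t_jr_j)\,d\omega(r).
\]
For a multi-index $\bk=(k_1,\dots,k_m)$, let $\omega_\bk$ be the restriction of $\omega$ to $\prod_jI_{k_j}$. As $s\to0$, $\mu(\{|y^j|\le s\})$ tends to $0$. By Lemma \ref{proxy} and the last of the facts listed above, it decays like a power of $s$. Hence, for some $c>0$,
\begin{equation}\label{mass}
\omega_\bk(\R^m)\lesssim2^{-c(k_1+\dots+k_m)}.
\end{equation}

Let $J=\{j:p_j<\infty,\ \beta_j\le1\}$. For $j\notin J$, the operator $\mathcal M_s$ is bounded on $L^{p_j}$. For $j\in J$ we put
\[
b_j=(1+\epsilon)n/p_j-n+1>1-\beta_j\ge0 .
\]
Let $l_j\ge0$ be integers, with $l_j=0$ for $j\notin J$, and let $R$ be a box with side lengths $2^{-k_j-l_j}$. The preimage of $R\cap\prod_jI_{k_j}$ in $(\R^n)^m$ is a product of spherical shells. It is covered by $O(\prod_j2^{l_j(n-1)})$ sets $\mathbf B(\bz,\bde)$ with $\delta_j=2^{-l_j-1}$. So \eqref{ball} gives $\omega_\bk(R)\lesssim\prod_{j\in J}2^{-b_jl_j}$.

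Choose $\theta<1$ and $\gamma_j\in(0,\beta_j)$ such that $\theta^2b_j\ge1-\gamma_j$ for $j\in J$. We take a geometric mean of the last estimate and \eqref{mass}, and then apply Proposition \ref{rearr}. The constant is uniform in $\bk$, because the boxes $\prod_jI_{k_j}$ belong to one definable family. For some $c'>0$ we obtain
\begin{equation}\label{sets}
\omega_\bk(E_1\times\dots\times E_m)\lesssim2^{-c'(k_1+\dots+k_m)}\prod_{j\in J}2^{-l_j(1-\gamma_j)}\quad\text{if }|E_j|\le2^{-k_j-l_j}.
\end{equation}

Now fix $x$ and $\bt$. For $j\notin J$ we bound $\fA f_j$ by $\mathcal M_sf_j(x)$. For $j\in J$ we decompose $I_{k_j}$ by Lemma \ref{decomp} with $a=1$. The null sets left over carry no $\omega_\bk$-mass, as we see by letting $l_j\to\infty$ in \eqref{sets}. Summing \eqref{sets} over $\bk$ and the $l_j$, we get
\[
\fM^S(\bff)\lesssim\prod_{j\notin J}\mathcal M_sf_j\prod_{j\in J}\cD_1^{\gamma_j}f_j .
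\]
Proposition \ref{Dq}$(a)$ and H\"older's inequality now give \eqref{strong}.

\subsection{Proof of the necessity part}
Assume \eqref{strong}. If all $p_j=\infty$, then \eqref{ball} is trivial. Otherwise fix $i$ with $p_i<\infty$, and set
\[
W(\bz,\bde)=\mu(\mathbf B(\bz,\bde))\prod_j\delta_j^{-n/p_j}.
\]
For $R>0$, let $h_j=(\delta_jR)^{-n/p_j}\chi_{B(0,2\delta_jR)}$, so that $\|h_j\|_{p_j}\sim1$.

Suppose $n\ge2$ and $R\le|x|\le2R$. By symmetry we may rotate each $z^j$ into a positive multiple of $x$. With $t_j=|x|/|z^j|$, we then have $|x-t_jy^j|<2\delta_jR$ for $y\in\mathbf B(\bz,\bde)$. Therefore
\begin{equation}\label{test}
\fM^S(h_1,\dots,h_m)(x)\ge R^{-n/p}\,W(\bz,\bde).
\end{equation}
If $n=1$, let $\varsigma$ be the sign of $z^i$ and consider $\varsigma x\in[R,2R]$. For each $j$ such that $z^j$ has the opposite sign, we translate $h_j$ by $3\varsigma R$ and take $t_j=(x-3\varsigma R)/z^j$. Then \eqref{test} holds again. In both cases \eqref{test} holds on a subset of $\{R\le|x|\le2R\}$ of measure $\sim R^n$, and $h_i$ is centered at the origin. It follows that $W$ is bounded.

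We claim that $W(\bz,\bde)\to0$ as $\delta_i\to0$, uniformly in the other variables. If not, there are $c>0$ and a sequence $(\bz_k,\bde_k)$ along which $W\ge c$, such that the numbers $R_k=1/\delta_{k,i}$ satisfy $R_{k+1}>2R_k$. Let $h_{j,k}$ be the functions above for $(\bz_k,\bde_k,R_k)$, and put $f_j=\max_{1\le k\le L}h_{j,k}$. By the choice of $R_k$ we have $f_i=\chi_{B(0,2)}$. For $j\ne i$ we have $\|f_j\|_{p_j}\lesssim L^{1/p_j}$. Using \eqref{test} on $L$ disjoint shells, we get
\[
L^{1/p}\lesssim\|\fM^S(\bff)\|_p\lesssim L^{1/p-1/p_i}.
\]
This is impossible for large $L$, and the claim follows.

Finally, let $v(\bz,\bde)$ be given by Lemma \ref{proxy} for the family $S\cap\mathbf B(\bz,\bde)$. The function
\[
\psi_i(s)=\sup\Big\{v(\bz,\bde)\prod_j\delta_j^{-n/p_j}:\ \delta_i=s\Big\}
\]
is definable and bounded, and it tends to $0$ as $s\to0$. So $\psi_i(s)\lesssim s^c$ for some $c>0$. Taking the geometric mean over all $i$ with $p_i<\infty$, we get
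\[
v(\bz,\bde)\lesssim\prod_j\delta_j^{(1+2\epsilon)n/p_j}
\]
for some $\epsilon>0$. The upper bound in Lemma \ref{proxy}, with $\theta=(1+\epsilon)/(1+2\epsilon)$, gives \eqref{ball}. This completes the proof of Theorem \ref{general}. \qed

\end{document}
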